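# A short proof of the density theorem for $Y_{3,2}$-tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Sun and Wang determined asymptotically how many edges force a given number of vertex-disjoint copies of $Y_{3,2}$ in a 3-graph. We give a short, self-contained proof over the full range of parameters, using only elementary analysis and counting. In a minimal counterexample, the rescaled vertex degrees form a fractional cover, and an inequality for three independent random variables rules this cover out. The proof also improves the error term from $o(n^3)$ to $O(n^{8/3})$.

## 1. Introduction

Let $Y=Y_{3,2}$ be the 3-graph with four vertices and two edges. For a 3-graph $H$, let $e(H)$ be its number of edges and $\nu(H)$ the maximum number of vertex-disjoint copies of $Y$ in $H$.

**Theorem A** (Han, Sun and Wang [5]). *For all $\alpha,\gamma\in(0,1/4)$ there is $n_0$ such that the following holds. If $H$ is a 3-graph on $n\ge n_0$ vertices and*
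$$
e(H)\ge\max\left\{\binom{4\alpha n}{3},\ \binom n3-\binom{n-\alpha n}{3}\right\}+\gamma n^3,
$$
*then $\nu(H)>\alpha n$. That is, $H$ has a $Y$-tiling covering more than $4\alpha n$ vertices.*

The bound is asymptotically sharp. The two extremal examples are a clique on $4\alpha n$ vertices and the family of all triples meeting a fixed set of $\alpha n$ vertices.

### Previous work

Theorem A is a case of a conjecture of Gan, Han, Sun and Wang [4], who proved it for $\alpha\le 1/7$. The only previous proof for all $\alpha$ that I know is the one in [5]. It uses the weak regularity lemma, iterated blow-ups, an algorithm that rearranges a maximum tiling, and a case analysis of triples of tiles based on extremal results for partite matchings.

The problem is modelled on the Erdős Matching Conjecture. Chi, Sun and Wang [3] recently proved that conjecture for large matchings, using a sharp tail bound for sums of i.i.d. nonnegative random variables. Applying their bound directly does not give the inequality needed here; see the remark at the end of Section 2.

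### What is new

For $x\ge0$, put
$$
f(x)=\max\{64x^3,\ 1-(1-x)^3\}.
$$
We prove the following stronger form of Theorem A.

**Theorem 1.** *Every 3-graph $H$ on $n\ge1$ vertices satisfies*
$$
e(H)\le \frac{n^3}{6}\,f\!\left(\frac{\nu(H)}n\right)+O(n^{8/3}),
$$
*where the implied constant is absolute.*

The maximum in Theorem A equals $f(\alpha)n^3/6+O(n^2)$, and $f$ is increasing. So if $H$ satisfies the hypothesis of Theorem A and $\nu(H)\le\alpha n$, then Theorem 1 gives $\gamma n^3=O(n^{8/3})$. Hence **Theorem A holds with $n_0=O(\gamma^{-3})$, uniformly in $\alpha$.**

The main contribution is the proof, which has two parts.

1. Section 2 bounds the number of edges in terms of any fractional cover of the copies of $Y$. This replaces the structural analysis of tilings.
2. Section 3 reads off such a cover from the degrees of a minimal counterexample. This replaces the regularity method.

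No result from extremal combinatorics is assumed. The proof also needs neither the nibble nor linear programming duality.

### Credit for ideas

Viewing a fractional cover as a random variable is due to Alon, Frankl, Huang, Rödl, Ruciński and Sudakov [1]; see also Łuczak, Mieczkowska and Šileikis [7]. Fractional covers of copies of $Y$ appear in [4]. The two optimality conditions in the proof of Lemma 2 have counterparts for ordinary sums in [3]. The two-variable estimate in Case 2 of that proof is an instance of a bound of Hoeffding and Shrikhande [6], which we reprove in the form we need. For matchings, a passage from small matching number to an approximate fractional cover is given by Cao, Liu and Zhang [2]. Deleting vertices from a minimal counterexample is classical, but I have not seen its degrees used as a cover in the manner of Section 3.

### Properties of $f$

The two expressions defining $f$ differ by $3x(21x^2+x-1)$, whose only positive root is $x_0\approx0.196$. On $(0,x_0)$ we have $f'(x)=3(1-x)^2>1$, and on $(x_0,\infty)$ we have $f'(x)=192x^2>1$. Thus
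$$
f(y)-f(x)\ge y-x\qquad(0\le x\le y). \tag{1}
$$
Also $f(1/4)=1$, and $f$ is Lipschitz on every bounded interval.

## 2. Fractional covers

Call a triple $(x,y,z)$ of nonnegative reals *heavy* if each of
$$
2x+y+z,\qquad x+2y+z,\qquad x+y+2z
$$
is at least $1$. For a nonnegative random variable $X$ with independent copies $X_1,X_2,X_3$, let $\rho(X)$ be the probability that $(X_1,X_2,X_3)$ is heavy.

**Lemma 2.** *If $X\ge0$ takes finitely many values, then $\rho(X)\le f(\mathbb EX)$.*

*Proof.* Suppose there is a counterexample with $N$ values. Replacing $X$ by $\min\{X,1\}$ preserves $\rho(X)$ and does not increase the mean, so we may assume $0\le X\le1$.

Among all variables with at most $N$ values in $[0,1]$, choose $X$ to maximize $\rho(X)-f(\mathbb EX)$. A maximizer exists: the lists of $N$ values and $N$ probabilities form a compact set, and the objective is upper semicontinuous because heaviness is a closed condition. Write
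$$
\rho=\rho(X),\qquad \mu=\mathbb EX,\qquad t=\mathbb P(0<X<1),\qquad \beta=\mathbb E[X\mathbf 1_{X<1}].
$$
Then $\mathbb P(X=1)=\mu-\beta$. Since $\rho>f(\mu)$, we have $0<\mu<1/4$.

**Moving the values.** For small $\varepsilon>0$, replace each value $x\in(0,1)$ by $x+\varepsilon(4x-1)$, leaving $0$ and $1$ fixed. A triple containing $1$ stays heavy. In any other heavy triple, each entry $x$ becomes at least $x+\varepsilon(4x-1)$. So each of its three sums $\sigma\ge1$ becomes at least $\sigma+4\varepsilon(\sigma-1)\ge1$.

Thus $\rho$ does not decrease, while the mean changes by $\varepsilon(4\beta-t)$. By maximality and (1), the mean cannot decrease. Hence
$$
t\le4\beta,\qquad\text{and so}\qquad \mathbb P(X>0)\le4\mu<1. \tag{2}
$$
In particular, $0$ is a value of $X$. Also, if $D$ is the event that $X_1,X_2\in(0,1)$, then
$$
\mathbb E[(X_1+X_2)\mathbf 1_D]=2\beta t\le8\beta^2. \tag{3}
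$$

**Moving the probabilities.** Let $g(x)$ be the probability that $(x,X_1,X_2)$ is heavy. Note that
$$
g(0)=\mathbb P(X_1+X_2\ge1).
$$
With the values fixed, $\rho$ is a cubic polynomial in their positive probabilities $p_x$, and $\partial\rho/\partial p_x=3g(x)$. It is maximal subject to $\sum p_x=1$ and $\sum xp_x=\mu$. By Lagrange multipliers, $g$ agrees with an affine function on the values of $X$.

Let $M$ be the largest value of $X$, and put $\theta=\mu/M$. Since $\rho=\mathbb E\,g(X)$, we obtain
$$
\rho=(1-\theta)\,g(0)+\theta\, g(M). \tag{4}
$$
In each of the following cases we show that $\rho\le f(\mu)$, a contradiction.

**Case 1: $M<1/2$.** No heavy triple of values contains $0$, so (2) gives $\rho\le(4\mu)^3$.

**Case 2: $M=1$.** Here (4) reads $\rho=\mu+(1-\mu)g(0)$. Markov's inequality gives $g(0)\le2\mu$, so $\rho\le3\mu$. This is less than $64\mu^3$ if $\mu>2/9$.

Suppose $\mu\le2/9$. If $X_1,X_2<1$ and $X_1+X_2\ge1$, then $D$ occurs. By (3), this happens with probability at most $8\beta^2$. Therefore
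$$
1-g(0)\ge(1-\mu+\beta)^2-8\beta^2=(1-\mu)^2+\beta(2-2\mu-7\beta)\ge(1-\mu)^2,
$$
using $\beta\le\mu\le2/9$. Hence $\rho\le1-(1-\mu)^3$.

**Case 3: $1/2\le M<1$.** Now $\beta=\mu$ and $\mu\le\theta\le2\mu$. The triple $(M,0,0)$ is not heavy, so (2) gives
$$
g(M)\le1-(1-4\mu)^2=8\mu-16\mu^2.
$$
To bound $g(0)$, consider for $y,z\in[0,M]$ the quantity
$$
Q(y,z)=\frac{yz}{M^2}+\Big(2-\frac1M\Big)(y+z)=\Big(1-\frac yM\Big)\Big(1-\frac zM\Big)+2(y+z)-1.
$$
The first expression shows that $Q\ge0$. The second shows that $Q\ge1$ when $y+z\ge1$. Since $X_1+X_2\ge1$ implies $D$, (3) gives
$$
g(0)\le\mathbb E[Q(X_1,X_2)\mathbf 1_D]\le\frac{\mu^2}{M^2}+8\mu^2\Big(2-\frac1M\Big)=(4\mu-\theta)^2.
$$
Substituting in (4),
$$
\rho\le h(\theta):=(1-\theta)(4\mu-\theta)^2+\theta(8\mu-16\mu^2).
$$
On $[\mu,2\mu]$ we have $h''(\theta)=2(1-\theta)+4(4\mu-\theta)>0$. So $\rho$ is at most the larger of
$$
h(\mu)=\mu^2\big(12+5(1-5\mu)\big)\qquad\text{and}\qquad h(2\mu)=\mu^2\big(12+8(1-5\mu)\big).
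$$
If $\mu\ge1/5$, both are at most $12\mu^2<64\mu^3$. If $\mu<1/5$, the larger is $h(2\mu)$, and
$$
1-(1-\mu)^3-h(2\mu)=\mu(1-5\mu)(3-8\mu)+\mu^3>0. \qquad\blacksquare
$$

A *fractional cover* of a 3-graph $H$ will mean a function $w:V(H)\to[0,\infty)$ under which the four vertices of every copy of $Y$ have total weight at least $1$.

**Corollary 3.** *If a 3-graph $H$ on $n\ge1$ vertices has a fractional cover with average value $\mu$, then*
$$
\frac{6e(H)}{n^3}\le f(\mu)+\frac3n.
$$

*Proof.* Call an edge *light* if its triple of weights is not heavy. A light edge can be written as $\{a,b,c\}$ with $2w(a)+w(b)+w(c)<1$; assign it to one such pair $\{b,c\}$. If two edges were assigned to the same pair, averaging their inequalities would give a copy of $Y$ of weight less than $1$. So there are at most $\binom n2$ light edges.

Let $X$ be the weight of a uniformly random vertex. Every edge that is not light gives six ordered triples of vertices whose weights form a heavy triple. By Lemma 2,
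$$
6\Big(e(H)-\binom n2\Big)\le\rho(X)\,n^3\le f(\mu)\,n^3. \qquad\blacksquare
$$

*Remark.* A heavy triple has sum at least $3/4$. The sharp bound for ordinary sums [3, 7] therefore gives $\rho(X)\le\max\{64\mu^3,\,1-(1-4\mu/3)^3\}$ for $\mu=\mathbb EX\le1/4$. This is strictly weaker than Lemma 2 for $0<\mu\le0.21$, a range that includes the transition point $x_0$.

## 3. Proof of Theorem 1

All implied constants in this section are absolute. In particular, they do not depend on the numbers $\eta$ and $C$ below.

We first smooth the corner of $f$. Fix $0<\eta\le1$. For real $x,s\ge0$ and $n>0$, define
$$
\varphi(x)=\frac1\eta\int_x^{x+\eta}f(y)\,dy,\qquad F(n,s)=\frac{n^3}{6}\,\varphi\Big(\frac sn\Big).
$$
By (1),
$$
f(x)+\frac\eta2\le\varphi(x)\le f(x+\eta),\qquad \varphi'(x)=\frac{f(x+\eta)-f(x)}\eta\ge1. \tag{5}
$$
Since $f$ is Lipschitz on $[0,2]$, the functions $\varphi$ and $\varphi'$ are $O(1)$ and $O(1/\eta)$-Lipschitz on $[0,1]$. With $x=s/n$, the partial derivatives of $F$ satisfy
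$$
F_n=\frac{n^2}{6}\big(3\varphi(x)-x\varphi'(x)\big),\qquad F_s=\frac{n^2}{6}\varphi'(x),\qquad nF_n+sF_s=3F. \tag{6}
$$

**Lemma 4.** *There is an absolute constant $C$ such that, with $K=C/\eta^2$, every 3-graph $H$ on $n\ge1$ vertices satisfies $e(H)\le F(n,\nu(H)+K)$.*

*Proof.* Let $C\ge2$ be large, and let $H$ be a counterexample with the fewest vertices. The function $F(n,\cdot)$ is continuous, increasing and unbounded, so
$$
e(H)=F(n,s)\qquad\text{for some real } s>\nu(H)+K.
$$
Since $f(s/n)<\varphi(s/n)=6e(H)/n^3<1$, we have $s<n/4$. In particular,
$$
n>4K=4C/\eta^2\ge8. \tag{7}
$$

**The degrees give a cover.** Define $A$ and $B$ by
$$
A=F(n,s)-F(n-1,s),\qquad 4A+B=F(n,s)-F(n-4,s-1).
$$
Let $d(v)$ be the number of edges containing $v$. Deleting a vertex does not increase $\nu$, and deleting the four vertices of a copy of $Y$ decreases $\nu$ by at least one. By minimality, these deletions leave at most $F(n-1,s)$ and $F(n-4,s-1)$ edges, respectively. Hence, for every vertex $v$ and every copy $Y'$ of $Y$,
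$$
d(v)\ge A,\qquad \sum_{u\in V(Y')}d(u)\ge4A+B. \tag{8}
$$

On the rectangle $[n-4,n]\times[s-1,s]$, the ratio of the second coordinate to the first lies in $[0,1]$ and varies by $O(1/n)$. So by (6), both partial derivatives of $F$ vary by $O(n/\eta)$ there. The mean value theorem gives
$$
A=F_n(n,s)+O(n/\eta),\qquad B=F_s(n,s)+O(n/\eta). \tag{9}
$$
Now $F_s(n,s)\ge n^2/6$ by (5), and $\eta n>4C$ by (7). So $B\ge n^2/12$ if $C$ is large. By (8), the function
$$
w(v)=\frac{d(v)-A}{B}
$$
is a fractional cover of $H$.

**This cover is too small.** By (6) and (9),
$$
\sum_v d(v)=3F(n,s)=nA+sB+O(n^2/\eta).
$$
So the average value of $w$ is
$$
\mu=\frac{sB+O(n^2/\eta)}{nB}=\frac sn+O\Big(\frac1{\eta n}\Big),
$$
which lies in $[0,1]$ if $C$ is large. Using (5), Corollary 3 and the Lipschitz property of $f$,
$$
f\Big(\frac sn\Big)+\frac\eta2\le\varphi\Big(\frac sn\Big)=\frac{6e(H)}{n^3}\le f(\mu)+\frac3n\le f\Big(\frac sn\Big)+O\Big(\frac1{\eta n}\Big).
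$$
Thus $\eta^2n=O(1)$, which contradicts (7) when $C$ is a sufficiently large absolute constant. $\blacksquare$

Finally, given any 3-graph $H$ on $n\ge1$ vertices, apply Lemma 4 with $\eta=n^{-1/3}$. Then $K/n=Cn^{-1/3}$. By (5) and the Lipschitz property of $f$ on $[0,C+2]$,
$$
e(H)\le\frac{n^3}{6}\,f\Big(\frac{\nu(H)}n+(C+1)n^{-1/3}\Big)\le\frac{n^3}{6}\,f\Big(\frac{\nu(H)}n\Big)+C'n^{8/3}
$$
for an absolute constant $C'$. This proves Theorem 1, and with it Theorem A. $\blacksquare$
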